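# Néel Temperature of the Anderson-Hubbard Model in $d=\infty$ at Strong Coupling and at Strong Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamical mean-field equations of the half-filled Anderson-Hubbard model, with the exact impurity solver, at strong coupling and at strong disorder. In both limits we prove that they reduce to one integral equation for the local moments. The ordering temperature is determined by the norm of a superexchange kernel. For disorder widths $\Delta<U$ this gives the exact asymptotic Néel temperature, proves its enhancement by disorder, and corrects the mean-exchange rule used so far. For continuous disorder there is no critical width. At every $U>0$ and large $\Delta$, antiferromagnetic solutions exist up to the temperature $\frac12\lambda_*t^2P(0)\propto1/\Delta$, where $\lambda_*$ is a pure number between $\pi$ and $2\pi/\sqrt3$.

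## I. Introduction

Random site energies and a local repulsion are hard to treat together unless one of them is weak. The limit of infinite dimensions [1] makes this possible, since it reduces the lattice to a self-consistent ensemble of Anderson impurities [2,3].

Ulmke, Janiš and Vollhardt [4] solved these equations by quantum Monte Carlo. They found that at large $U$ disorder *raises* the Néel temperature $T_N$. Their explanation starts from the superexchange between sites of energies $\epsilon,\epsilon'$, which is proportional to

$$K(\epsilon,\epsilon')=\frac1{U-\epsilon+\epsilon'}+\frac1{U+\epsilon-\epsilon'}.\tag{1}$$

They assume that $T_N$ is proportional to the disorder average of $K$. For a distribution $P$ of width $\Delta\ll U$ with moments $p_l$, this gives an enhancement factor $1+2p_2/U^2$.

Later work has retained this mean-exchange rule [5,6]. It does not apply for $\Delta>U$, where $K$ has poles and many sites carry no moment. There the evidence is numerical. Byczuk, Hofstetter and Vollhardt [7] reported that with arithmetic averaging both the paramagnetic and the antiferromagnetic metal remain stable at arbitrarily strong disorder. With geometric averaging, which models Anderson localization, they found that the order is destroyed. In finite dimensions it is expected to disappear when the singly occupied sites cease to percolate [8].

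Without disorder, the strong-coupling value of $T_N$ has been derived within the dynamical theory [9]. Rigorous work has established the existence of mean-field solutions for an approximate impurity solver [10]. It has also established Néel order in finite dimensions for nearly uniform hopping without site disorder [11]. Neither result determines $T_N$.

This leaves three questions.

1. Does the enhancement follow from the mean-field equations, and is the mean-exchange rule correct?
2. How large can the enhancement become?
3. What sets the ordering temperature for $\Delta\gg U$?

We answer them by proving that, at strong coupling and at strong disorder, the local moments obey

$$m(\epsilon)=\tanh\Big[\frac{t^2}{2T}\int_{|\epsilon'|<U/2}K(\epsilon,\epsilon')\,m(\epsilon')\,P(d\epsilon')\Big].\tag{2}$$

For a postulated Heisenberg alloy, (2) would be ordinary Weiss theory. The task is to derive it from the dynamical equations. This includes the case $\Delta>U$, where the bath reaches the Fermi energy and some sites are mixed-valent or Kondo screened.

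Sect. II states the equations and Sect. III treats one impurity in a weak bath. Sect. IV specifies the two limits. The magnetic phase diagram is derived in Sect. V and the density of states in Sect. VI. Sect. VII summarizes the results and their scope.

## II. Model and Mean-Field Equations in $d=\infty$

The hopping amplitude is $t/\sqrt Z$, where $Z\to\infty$ is the coordination number. As in [4], the density of states is semi-elliptic, with half-width $w=2t$. The site energies are independent, with an even distribution $P$. A site of energy $\epsilon$ on sublattice A is described by

$$H=H_{\rm at}+\sum_{k\sigma}e_{k\sigma}a^\dagger_{k\sigma}a_{k\sigma}+\sum_{k\sigma}v_{k\sigma}(a^\dagger_{k\sigma}c_\sigma+{\rm h.c.}),$$

$$H_{\rm at}=\epsilon(n_\uparrow+n_\downarrow)+U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12).$$

A *bath* is a pair of measures $\nu_\sigma=\sum_kv_{k\sigma}^2\delta_{e_{k\sigma}}$, each of mass $t^2$. Write the impurity Green function at temperature $T=1/\beta$ as $G_\sigma(z;\epsilon)=\int\rho_\sigma(de;\epsilon)/(z-e)$. A bar denotes the average over $P$. The self-consistency condition [3,4] is

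$$\nu_\sigma=t^2\bar\rho_{-\sigma}=:\Phi(\nu)_\sigma.\tag{3}$$

A solution is antiferromagnetic if $\nu_\uparrow\ne\nu_\downarrow$, and $T_N$ is the supremum of the temperatures at which such a solution exists. The local moment is $m(\epsilon)=\langle n_\uparrow-n_\downarrow\rangle$ and the staggered magnetization is $M=\bar m$.

General measures $\nu_\sigma$ are defined as limits of finite baths, as follows. In the expansion in the hybridization, the term of order $2k$ is bounded by a constant times $(C\beta t)^{2k}/(2k)!$. By Wick's theorem it depends on the bath only through

$$y_\sigma(\tau)=t^{-2}\int\nu_\sigma(de)\frac{e^{-e\tau}}{1+e^{-\beta e}}\in[0,1],\qquad0\le\tau\le\beta.$$

Hence $g_\sigma(\tau)=\langle c_\sigma(\tau)c_\sigma^\dagger\rangle$ is continuous under weak convergence of $\nu$. This function determines $\rho_\sigma$, whose second moment is at most $(|\epsilon|+U/2+t)^2$. Thus $\Phi$ is weakly continuous and its range is tight. Our estimates do not depend on the number of bath levels, so it suffices to prove them for finite baths.

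## III. Correlation Functions of an Impurity in a Weak Bath

In all proofs $U=1$. Let $W=(-U/2,U/2)$. For $\epsilon\in W$ the isolated site is singly occupied. Removing an electron costs $x_-=U/2-\epsilon$, and adding one costs $x_+=U/2+\epsilon$.

Let $\Omega=e^{-\beta H/2}/({\rm Tr}\,e^{-\beta H})^{1/2}$, regarded as a vector with Hilbert-Schmidt norm $\|\cdot\|_2$. For any operator $Y$, the spectral measure $\mu_Y$ of $Y\Omega$ with respect to $[H,\cdot\,]$ satisfies $\int e^{-\beta\omega}d\mu_Y=\langle YY^\dagger\rangle$. Jensen's inequality gives the energy-entropy inequality [12]

$$\langle Y^\dagger[H,Y]\rangle\ge T\langle Y^\dagger Y\rangle\ln\frac{\langle Y^\dagger Y\rangle}{\langle YY^\dagger\rangle}.\tag{4}$$

Splitting $\mu_Y$ at $\omega=-x/2$ gives, for $x>0$,

$$\|Y\Omega\|_2\le\frac2x\big\|([H,Y]+xY)\Omega\big\|_2+e^{-\beta x/4}\|Y\|.\tag{5}$$

**Lemma 1.** *Let $\Lambda_\sigma(z)=\int\nu_\sigma(de)/(z-e)$ and $G^0_\sigma=(z-\epsilon-\Lambda_\sigma)^{-1}$. For every bath and ${\rm Im}\,z>0$,*

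$$G_\sigma=G^0_\sigma+(G^0_\sigma)^2r_\sigma,\qquad|r_\sigma|\le\frac12+\frac1{4\,{\rm Im}\,z}.$$

*Proof.* The map $\mathcal L=[H,\cdot\,]$ is self-adjoint for the product $(Y,Y')_+=\langle\{Y^\dagger,Y'\}\rangle$, and $G_\sigma=(c_\sigma^\dagger,(z-\mathcal L)^{-1}c_\sigma^\dagger)_+$. Put $q=(n_{-\sigma}-\frac12)c_\sigma$. The equations of motion give

$$(z-\mathcal L)^{-1}c_\sigma^\dagger=G^0_\sigma\Big[c_\sigma^\dagger+\sum_k\frac{v_{k\sigma}a_{k\sigma}^\dagger}{z-e_{k\sigma}}+(z-\mathcal L)^{-1}q^\dagger\Big].$$

Using this at $z$ and at $\bar z$ yields $r_\sigma=\langle n_{-\sigma}-\frac12\rangle+(q^\dagger,(z-\mathcal L)^{-1}q^\dagger)_+$. Finally, $(q^\dagger,q^\dagger)_+=\frac14$. ∎

Now consider a sequence of baths with $t$ bounded and a parameter $\Gamma=\kappa^2\to0$. We use two conditions:

- **(B1)** $\nu_\sigma((-\eta,\eta))\le C\Gamma\eta$ for all $\eta\ge1$.
- **(B2)** $\limsup\nu_\sigma((-\eta,\eta))/\Gamma\le C\eta$ for each small fixed $\eta>0$.

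The mass $t^2$ need not be small. However, summing (B1) over dyadic shells gives

$$s:=\sum_\sigma\int\frac{\nu_\sigma(de)}{1+|e|}\le C\Gamma\ln\frac1\Gamma=o(\kappa).\tag{6}$$

**Lemma 2.** *Assume (B1). For fixed $\epsilon$ and $z$:*

*(a)* $\displaystyle G_\sigma=\frac{\langle n_{-\sigma}\rangle}{z-\epsilon-\frac12}+\frac{1-\langle n_{-\sigma}\rangle}{z-\epsilon+\frac12}+O(\kappa)$.

*(b) An atomic state lying $x>0$ above another has probability at most $C(\Gamma+e^{-\beta x/2})$.*

*(c)* $m(\epsilon)^2\le C\kappa(1+\beta)$.

*Moreover, with $C$ independent of $\epsilon$:*

*(d) $|m(\epsilon)|\le C(\Gamma/|\epsilon|+e^{-\beta|\epsilon|/2})$ for $|\epsilon|\ge2$.*

*Proof.* Suppress the spin index. For $R\ge1$ put $\tilde c=c-\sum_{|e_k|>R}(v_k/e_k)a_k$. Then $\|\tilde c-c\|^2\le C\Gamma/R$ and

$$[H,\tilde c]-[H_{\rm at},c]=\sum_{|e_k|>R}\frac{v_k^2}{e_k}\,c-\sum_{|e_k|\le R}v_ka_k.$$

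The right side has norm at most $C\sqrt{\Gamma R}$.

Take $R=1$. Write an atomic transition $Y=|i\rangle\langle j|$ as a polynomial in the $c_\sigma,c_\sigma^\dagger$, and replace $c$ by $\tilde c$ to obtain $\tilde Y$. With $\mathcal E_i$ the atomic energies, the Leibniz rule gives

$$\|\tilde Y-Y\|+\|[H,\tilde Y]-(\mathcal E_i-\mathcal E_j)\tilde Y\|\le C\kappa.$$

Applied to $n_{-\sigma}c_\sigma^\dagger$ and $(1-n_{-\sigma})c_\sigma^\dagger$, this gives (a). Combined with (5), it gives (b).

For (c), take $A=|{\downarrow}\rangle\langle{\uparrow}|$ and add (4) for $\tilde A$ and $\tilde A^\dagger$. With $p=\langle\tilde A^\dagger\tilde A\rangle$ and $p'=\langle\tilde A\tilde A^\dagger\rangle$, the result is $T(p-p')\ln(p/p')\le C\kappa$. Now use $(p-p')\ln(p/p')\ge(p-p')^2/\max(p,p')$ and $m=p-p'+O(\kappa)$.

For (d), let $\epsilon\ge2$ and take $R=\epsilon$. Then $[H,\tilde c]+\epsilon\tilde c=-q+O(\sqrt{\Gamma\epsilon})$. Since $\|q\Omega\|_2=\frac12\|c\Omega\|_2$, inequality (5) gives

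$$\|c\Omega\|_2\le\epsilon^{-1}\|c\Omega\|_2+C\sqrt{\Gamma/\epsilon}+Ce^{-\beta\epsilon/4}.$$

This bounds both occupations. Negative $\epsilon$ follows by a particle-hole transformation. ∎

For $\epsilon\in W$ define the second-order energies and the exchange field by

$$E_\sigma=-\int_{e\ge0}\frac{\nu_\sigma(de)}{x_-+e}-\int_{e<0}\frac{\nu_{-\sigma}(de)}{x_+-e},\qquad h(\epsilon)=\tfrac12(E_\downarrow-E_\uparrow).$$

Equivalently, $2h=\int\varphi_\epsilon\,d(\nu_\uparrow-\nu_\downarrow)$. Here $\varphi_\epsilon(e)=1/(e+x_-)$ for $e\ge0$ and $\varphi_\epsilon(e)=1/(e-x_+)$ for $e<0$.

The next estimate is the central one. It needs no gap in the bath and no lower bound on $T$.

**Lemma 3.** *Assume (B1), (B2) and $T\le\Gamma^{1/4}$, and fix $\epsilon\in W$. If $\max(T,|h(\epsilon)|)/\Gamma$ stays away from zero, then $m(\epsilon)-\tanh(h(\epsilon)/T)\to0$.*

*Proof.* Put $b_k=a_k$ for $e_k\ge0$ and $b_k=a_k^\dagger$ otherwise, and let $\omega_k=|e_k|$. Up to a constant, $H=H_0+V$ with

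$$H_0=H_{\rm at}+\sum_k\omega_kb_k^\dagger b_k,\qquad V=\sum_\alpha(B_\alpha^\dagger X_\alpha+{\rm h.c.}),\qquad B_\alpha=\sum_{k\in\alpha}v_kb_k.$$

There are four channels $\alpha$. The two particle channels have $X_\alpha=c_\sigma$ and $x_\alpha=x_-$. The two hole channels have $X_\alpha=-c_\sigma^\dagger$ and $x_\alpha=x_+$.

*Step 1: the bath is nearly unexcited.* From $[H,b_k]=-\omega_kb_k-v_kX_\alpha$ we obtain

$$b_ke^{-\beta H/2}=e^{-\beta\omega_k/2}e^{-\beta H/2}b_k-v_k\int_0^{\beta/2}e^{-\omega_k\tau}e^{-\tau H}X_\alpha e^{-(\beta/2-\tau)H}d\tau.$$

Use this identity and Hölder's inequality for the modes with $\omega_k\ge\eta$, and the operator norm for the others. This gives

$$\|B_\alpha\Omega\|_2\le te^{-\beta\eta/2}+(1+1/\eta)s+\max_\sigma\nu_\sigma((-\eta,\eta))^{1/2}.$$

Divide by $\kappa$, pass to the limit, and then let $\eta\to0$. By (6) and (B2), $\|B_\alpha\Omega\|_2=o(\kappa)$.

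*Step 2: a Schrieffer-Wolff transformation [13] with error $o(\Gamma)$.* Let $\mathsf P$ project onto single occupancy and let $\mathsf Q=1-\mathsf P$. Define

$$S=\sum_\alpha\sum_{k\in\alpha}\frac{v_k}{x_\alpha+\omega_k}b_k^\dagger X_\alpha\mathsf P-{\rm h.c.},\qquad s_\alpha=\sum_{k\in\alpha}\frac{v_k^2}{x_\alpha+\omega_k}=O(s).$$

Then $\|S\|=O(\kappa)$ by (B1), and

$$[B_\alpha,S]=s_\alpha X_\alpha\mathsf P,\qquad[H_0,S]=V_1:=\sum_\alpha(B_\alpha^\dagger X_\alpha\mathsf P+{\rm h.c.}).$$

The transformed Hamiltonian $H'=e^SHe^{-S}$ satisfies exactly

$$H'-H_0=e^SVe^{-S}-\int_0^1e^{\xi S}V_1e^{-\xi S}d\xi.\tag{7}$$

Let $\Omega'=e^S\Omega e^{-S}$. Let $\psi,\chi$ be vectors of the form $Y\Omega'$, with $Y$ one of $1,A,A^\dagger,A^\dagger A,AA^\dagger$. These operators commute with $B_\alpha$ and $\mathsf Q$. Step 1 and Lemma 2(b) therefore give $\|B_\alpha\psi\|_2=o(\kappa)$ and $\|\mathsf Q\psi\|_2=O(\kappa)$, and likewise for $\chi$.

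In operator norm, $B_\alpha e^{-\xi S}=e^{-\xi S}B_\alpha-\xi s_\alpha X_\alpha\mathsf P+O(s\kappa)$, and $s\kappa=o(\Gamma)$. Hence, for $\mathsf R=\mathsf P$ or $\mathsf Q$,

$$(\psi,e^{\xi S}B_\alpha^\dagger X_\alpha\mathsf Re^{-\xi S}\chi)=(B_\alpha\psi,X_\alpha\mathsf R\chi)-\xi s_\alpha(X_\alpha\mathsf P\psi,X_\alpha\mathsf R\chi)+o(\Gamma).$$

For $\mathsf R=\mathsf Q$, the first term is $o(\Gamma)$. The second vanishes because $X_\alpha^\dagger X_\alpha$ conserves charge.

For $\mathsf R=\mathsf P$, the first terms cancel between the two parts of (7). The second terms and their adjoints leave $-\sum_\alpha s_\alpha\mathsf PX_\alpha^\dagger X_\alpha\mathsf P$. Thus

$$(\psi,(H'-H_0)\chi)=\sum_\sigma E_\sigma\,(\psi,|\sigma\rangle\langle\sigma|\chi)+o(\Gamma).\tag{8}$$

*Step 3: the populations.* Let $p_\sigma$ be the probability of $|\sigma\rangle$ in the Gibbs state of $H'$. Then $p_\uparrow+p_\downarrow\to1$ and $m=p_\uparrow-p_\downarrow+o(1)$. Since $[H_0,A]=0$, equation (8) and inequality (4) for $A$ and $A^\dagger$ give

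$$2hp_\uparrow+o(\Gamma)\ge Tp_\uparrow\ln\frac{p_\uparrow}{p_\downarrow},\qquad-2hp_\downarrow+o(\Gamma)\ge Tp_\downarrow\ln\frac{p_\downarrow}{p_\uparrow}.$$

Divide by $\max(T,|h|)$ and pass to a subsequence along which all quantities converge.

If $h/T$ has a finite limit, neither $p_\sigma$ can tend to zero, and the two inequalities force $\ln(p_\uparrow/p_\downarrow)-2h/T\to0$. If $h/T\to+\infty$, the second inequality and the boundedness of $p\ln p$ give $p_\downarrow\to0$. The case $h/T\to-\infty$ is symmetric. ∎

## IV. Specification of the Disorder and of the Limits

We consider two limits. Each comes with a scale $\gamma$ and a measure $\Pi$.

**(S) Strong coupling.** Let $t\to0$ at fixed $U$ and $P$, and set $\gamma=1$, $\Pi=P$. Near $\pm U/2$ we require $P$ to have a bounded density, with a limit $\varrho_0\ge0$ from inside $W$. This covers box, semi-elliptic and Gaussian disorder of any width, and the binary alloy $\epsilon=\pm\Delta/2$ with $\Delta\ne U$.

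**(D) Strong disorder.** Let $\Delta\to\infty$ at arbitrary fixed $U,t>0$, with $P(d\epsilon)=p(\epsilon/\Delta)\,d\epsilon/\Delta$. Here $p$ is bounded and continuous at $0$, with $p(0)>0$. Set $\gamma=p(0)/\Delta$, let $\Pi$ be Lebesgue measure, and put $\varrho_0=1$.

In both cases $\Gamma:=t^2\gamma\to0$. The measure $P/\gamma$ has a uniformly bounded density with respect to $\Pi$, and this density tends pointwise to $1$.

*Every image $\Phi(\nu)$ obeys (B1).* Indeed, $\zeta=i\eta-\Lambda_\sigma(i\eta)$ has ${\rm Im}\,\zeta\ge\eta$. For $\eta\ge1$ we have $\int P(d\epsilon)|\zeta-\epsilon|^{-2}\le C\gamma/{\rm Im}\,\zeta$. Lemma 1 then gives $|{\rm Im}\,\bar G_\sigma(i\eta)|\le C\gamma$, and $\bar\rho_\sigma([-\eta,\eta])\le2\eta|{\rm Im}\,\bar G_\sigma(i\eta)|$.

Write $(Km)(\epsilon)=\int_WK(\epsilon,\epsilon')m(\epsilon')\Pi(d\epsilon')$.

**Lemma 4.** *Assume (B1) and $T\to0$. Suppose the moments converge weak-$*$ in $L^\infty(W,\Pi)$ to $m$, as they always do along a subsequence. Then $\bar\rho_\sigma/\gamma$ converges vaguely to*

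$$\rho_\sigma^\infty=\int\Pi(d\epsilon)\big[n_{-\sigma}\delta_{\epsilon+U/2}+(1-n_{-\sigma})\delta_{\epsilon-U/2}\big],\tag{9}$$

*where $n_\sigma=1$, $(1+\sigma m)/2$, $0$ to the left of, inside, and to the right of $W$. The new bath $\Phi(\nu)$ obeys (B2), with a constant depending only on $\Pi$. Its exchange field satisfies $h/\Gamma\to Km/2$, uniformly on compact subsets of $W$.*

*Proof.* By (6), $\Lambda_\sigma(z)\to0$ at fixed $z$. Lemma 1 therefore bounds both $|{\rm Im}\,G_\sigma|$ and $|G_\uparrow-G_\downarrow|$ by $C_z/(1+\epsilon^2)$, which is $\Pi$-integrable. Lemma 2(a,b) and dominated convergence show that ${\rm Im}\,\bar G_\sigma/\gamma$ and $(\bar G_\uparrow-\bar G_\downarrow)/\gamma$ converge to the corresponding transforms of (9).

Convergence of the imaginary parts for all $z$ identifies the vague limit. At $z=i$ it gives convergence of the masses of the measures $\bar\rho_\sigma/[\gamma(1+e^2)]$, so these converge weakly. Since $\Pi$ has bounded density near $\pm\frac12$, (B2) follows.

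Split $\varphi_\epsilon$ into $e/(1+e^2)$ and a remainder. The integral of the first part against $\bar\rho_\uparrow-\bar\rho_\downarrow$ is $-{\rm Re}(\bar G_\uparrow-\bar G_\downarrow)(i)$. The remainder times $1+e^2$ is bounded and continuous for $e\ne0$. It is also locally Lipschitz in $\epsilon$, uniformly in $e$. Both integrals therefore converge, and (3) gives

$$\frac{2h(\epsilon)}\Gamma\to\int_Wm(\epsilon')\big[\varphi_\epsilon(\epsilon'+\tfrac12)-\varphi_\epsilon(\epsilon'-\tfrac12)\big]\Pi(d\epsilon')=(Km)(\epsilon).\qquad∎$$

## V. Magnetic Phase Diagram

### A. The limiting equation

With $x'_\pm=U/2\pm\epsilon'$, the kernel is

$$K=\frac1{x_-+x'_+}+\frac1{x_++x'_-}.$$

It is symmetric and positive, and singular only at two corners of $W\times W$. By Hilbert's inequality [14], the kernel $1/(x+x')$ has norm $\pi$ on $L^2(0,a)$ for every $a>0$. Hence $K$ is bounded on $L^2(W,\Pi)$. Put

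$$\theta_N=\tfrac12\|K\|.$$

For $T=\theta\Gamma$, the limiting form of (2) is

$$m=\tanh(Km/2\theta).\tag{10}$$

Let $W_\delta=\{|\epsilon|\le U/2-\delta\}$.

**Lemma 5.** *For $\theta\ge\theta_N$, (10) has only the solution $m=0$. For $0<\theta<\theta_N$ it has exactly one positive solution $m_\theta$. In the latter case there are $c>0$ and a continuous $f:\overline W\to(0,1)$ such that, for all small $\delta$,*

$$|m|\le1,\quad m\ge f\text{ on }W_\delta\quad\Longrightarrow\quad\tfrac12Km\ge\theta\,{\rm artanh}f+c\ \text{ on }W_\delta.\tag{11}$$

*Proof.* A nonzero solution has $|m|<K|m|/2\theta$ pointwise. Multiplying by $|m|$ and integrating gives $\theta<\theta_N$.

Now let $\theta<\theta_N$. For small $\delta_0$, the restriction of $K$ to $W_{\delta_0}$ is compact, with top eigenvalue $\lambda_0>2\theta$ and a nonnegative eigenfunction $f$. Extend $f$ to $\overline W$ by $\lambda_0f=K(1_{W_{\delta_0}}f)$. It is then continuous and strictly positive. Scale it down so that $\frac12\lambda_0f\ge\theta\,{\rm artanh}f+2c$ for some $c>0$.

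To prove (11), we must bound the contribution of $W\setminus W_{\delta_0}$ to $Km$ from below by $-2c$. Consider the term $1/(x_-+x'_+)$ with $x_-\ge\delta$; the other term is symmetric. Negative contributions come only from the two layers of width $\delta$ outside $W_\delta$. Their total modulus is at most

$$(\varrho_0+o(1))\,\delta/x_-+O(\delta).$$

This tends to zero unless $\varrho_0>0$ and $x_-\le\sqrt\delta$. In that case it stays bounded, while the region $\delta<x'_+<\delta_0$ contributes at least

$$\tfrac12\varrho_0\,(\min f)\ln\frac{\delta_0}{2\sqrt\delta}\to\infty.$$

This proves (11).

Iterating (10) from $m=1$ gives a decreasing sequence that stays above $f$. It converges to the largest solution $m_\theta$. For any positive solution $m\le m_\theta$, the symmetry of $K$ gives

$$\int mm_\theta\Big[\frac{{\rm artanh}\,m_\theta}{m_\theta}-\frac{{\rm artanh}\,m}m\Big]d\Pi=0.$$

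Since ${\rm artanh}(x)/x$ is strictly increasing, $m=m_\theta$. ∎

We set $m_0=1$.

### B. Onset of order

**Theorem 1.** *In either limit, (S) or (D), the following hold.*

*(i) Let $0<\theta<\theta_N$. Sufficiently far along the limit, (3) has an antiferromagnetic solution at every temperature $0<T\le\theta\Gamma$. If $T/\Gamma\to\theta'$, these solutions can be chosen so that*

$$m(\epsilon)\to m_{\theta'}(\epsilon)\ \text{ on }W,\qquad M/\gamma\to\int_Wm_{\theta'}\,d\Pi>0.$$

*(ii) For $\theta_N\Gamma\le T\le U$, all solutions have $M/\gamma\to0$, uniformly.*

*Proof of (i).* Let $\mathcal C_0$ be the closed convex hull of the range of $\Phi$, and let $\mathcal C_1$ be that of $\Phi(\mathcal C_0)$. Both are weakly compact, and $\Phi(\mathcal C_1)\subset\mathcal C_1$. Upper bounds on the mass of an open interval survive convex combinations and weak limits. Hence baths in $\mathcal C_1$ obey (B1) and, by Lemma 4, (B2).

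Define $h^\flat$ like $h$, with $\varphi_\epsilon(e)$ multiplied by $\min(1,|e|/\Gamma)$. It is weakly continuous and linear in $\nu$. By (B2), $h^\flat-h=o(\Gamma)$. Fix a small $\delta$ and impose the closed convex condition

$$h^\flat(\epsilon)\ge\theta\Gamma\,{\rm artanh}f(\epsilon)\qquad(\epsilon\in W_\delta).\tag{12}$$

We claim that $\Phi$ eventually preserves (12) among baths obeying (B1) and (B2), at all $T\le\theta\Gamma$. Otherwise there is a sequence of counterexamples whose moments have a weak-$*$ limit $m$. By Lemma 3, $m\ge f$ almost everywhere on $W_\delta$. Lemma 4 and (11) then show that the images satisfy (12) with a margin, a contradiction.

It remains to exhibit a bath in $\mathcal C_1$ that satisfies (12). Start from the atomic bath with all sites in $W$ fully polarized. It obeys (B1) and (B2), and has $h/\Gamma\to K1/2$, so it satisfies (12). By the claim its second iterate does too, and this iterate lies in $\mathcal C_1$.

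The baths in $\mathcal C_1$ satisfying (12) thus form a nonempty, compact, convex, invariant set. The Schauder-Tychonoff theorem gives a fixed point. It is antiferromagnetic because $h^\flat>0$ on $W_\delta$.

Now let $\delta\to0$ slowly along the limit. Every weak-$*$ limit $m$ of the moments satisfies $m\ge f$, so $Km>0$. By Lemmas 3 and 4 the moments converge pointwise to $\tanh(Km/2\theta')$, or to $1$ if $\theta'=0$. Lemma 5 identifies the limit as $m_{\theta'}$.

For $|\epsilon|>\frac12$ the moments tend to zero by Lemma 2(b). Their contribution to $M$ is $o(\gamma)$ by Lemma 2(d), dominated convergence, and

$$\int_{|\epsilon|\ge2}P(d\epsilon)\frac\Gamma{|\epsilon|}\le C\gamma\,\Gamma\ln(2+1/\gamma)=o(\gamma).$$

*Proof of (ii).* Take any sequence of solutions and pass to subsequences. If $T>\Gamma^{1/4}$, Lemma 2(c) gives $m(\epsilon)\to0$ for every $\epsilon$.

Otherwise, each solution is its own image, so (B1) and (B2) hold and $h/\Gamma\to Km/2$. If $\theta_N=0$ then $\Pi(W)=0$, and $W$ does not contribute. If $T/\Gamma\to\infty$, Lemma 3 gives $m=0$. If $T/\Gamma$ has a finite positive limit, Lemma 3 shows that $m$ solves (10), so $m=0$ by Lemma 5.

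In all cases the sites outside $W$ are handled as in (i). ∎

### C. The sharp transition for $\Delta<U$

When all sites are singly occupied, even infinitesimal order can be excluded above $\theta_N\Gamma$.

**Theorem 2.** *In the limit (S) with ${\rm supp}\,P\subset W$,*

$$T_N=\tfrac12\|K\|\,t^2\,(1+o(1)).\tag{13}$$

*Proof.* Theorem 1 gives the lower bound. For the upper bound fix $\theta>\theta_N$. Suppose there is a sequence of solutions with $T\ge\theta t^2$ and $d:=\|y_\uparrow-y_\downarrow\|_\infty>0$. Equation (3) reads $y_\sigma=\bar g_{-\sigma}$. Let $x>0$ be the minimum of $x_\pm$ on ${\rm supp}\,P$.

*Step 1: bounds on the hybridization expansion [15].* Measure atomic energies from the singly occupied level and divide by the bath partition function. Then $g_\sigma=\mathcal N_\sigma/\mathcal Z$, and $\mathcal Z\ge2$ by the Peierls-Bogoliubov inequality.

Each term of the expansion is a path of atomic states on the time circle. The path alternates between single occupancy and *excursions* to the empty or doubly occupied state. An excursion of length $\ell$ has weight at most $e^{-x\ell}$.

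A term with $k$ bath lines carries two determinants, of total size $k$, with entries $\pm t^2y_\sigma$. For complex $y$ with $\|y\|_\infty\le2$, Hadamard's inequality bounds their product by $(2t^2)^kk^{k/2}$. Integrating over the positions and lengths of the excursions bounds the $k$-th term of $\mathcal Z$ by

$$C(C\beta t^2)^kk^{k/2}/k!.\tag{14}$$

In $\mathcal N_\sigma$, the two external operators may be the two ends of one excursion. Such terms obey (14) with an extra factor $e^{-x\tau}+e^{-x(\beta-\tau)}$.

Otherwise the external operators pin two different excursions, leaving only $k-1$ free positions. Those terms are bounded by $t^2C^k(\beta t^2)^{k-1}k^{k/2}/(k-1)!$, and their sum is $O(t^2)$. By Cauchy's estimate, all these bounds also hold for first derivatives with respect to $y$ at $\|y\|_\infty\le1$.

Spin reversal of the bath exchanges $g_\uparrow$ and $g_\downarrow$. Thus $g_\uparrow-g_\downarrow$ is the change of $g_\uparrow$ along the segment joining the reversed bath to the given one. This segment has length $d$ and consists of physical baths. If $\beta t^2\to0$, the derivative along it is $o(1)$, so $d=o(d)$, a contradiction.

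We may therefore assume that $\beta t^2$ has a positive limit, so that $\beta\to\infty$. The bounds above and (3) give

$$y_\sigma(\tau)\le C\big(e^{-x\tau}+e^{-x(\beta-\tau)}+t^2\big),\qquad\text{hence}\qquad\beta^{-1}\int_0^\beta y_\sigma\,d\tau\to0.$$

This holds along the whole segment.

*Step 2: the leading terms.* Fix $k$ and expand the determinants into pairings. If one bath line joins different excursions, then at least two do. At least one of these survives a differentiation. Integrating over the position of one of its excursions then gains the factor $\beta^{-1}\int y=o(1)$.

In the remaining pairings, each line joins the two ends of one excursion, and the spin is conserved along the path. Dropping the condition that excursions do not overlap costs $O(1/\beta)$. The bound (14) permits summation over $k$, and we obtain

$$\mathcal Z=\sum_\sigma e^{-\beta\hat E_\sigma}+o(1),\qquad\mathcal N_\sigma=e^{-\beta\hat E_\sigma}e^{-x_-(\beta-\tau)}+e^{-\beta\hat E_{-\sigma}}e^{-x_+\tau}+o(1),$$

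where

$$\hat E_\sigma=-t^2\int_0^\beta\big[y_\sigma(\tau)e^{-x_-\tau}+y_{-\sigma}(\beta-\tau)e^{-x_+\tau}\big]d\tau.$$

The errors *and their first derivatives* are $o(1)$, uniformly in $\epsilon$, in $\tau$ and along the segment.

*Step 3: contraction.* Put $\hat m=\tanh[\beta(\hat E_\downarrow-\hat E_\uparrow)/2]$, which is $O(d)$. Integrating the derivative along the segment and using (3) gives

$$(y_\uparrow-y_\downarrow)(\tau)=\int P(d\epsilon')\,\hat m(\epsilon')\big[e^{-x'_+\tau}-e^{-x'_-(\beta-\tau)}\big]+o(d).\tag{15}$$

Inserting this into $\hat E_\sigma$ yields $\hat E_\downarrow-\hat E_\uparrow=t^2(K\hat m+o(d))$. In $L^2(P)$ we therefore have

$$\|\hat m\|\le(\theta_N/\theta)\|\hat m\|+o(d),$$

so $\|\hat m\|=o(d)$. Then (15) gives $d=o(d)$, a contradiction. ∎

### D. Consequences

**The strong-coupling enhancement.** Without disorder, (13) gives $T_N^0\simeq t^2/U$. For ${\rm supp}\,P\subset W$, testing $K$ on the constant function gives

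$$\lim_{t\to0}\frac{T_N}{T_N^0}=\frac U2\|K\|\ \ge\ \iint\frac{P(d\epsilon)P(d\epsilon')}{1-(\epsilon-\epsilon')^2/U^2}\ \ge\ 1+\frac{2p_2}{U^2}.\tag{16}$$

The enhancement thus holds for every nontrivial distribution and throughout $0<\Delta<U$. It increases with $\Delta$ at fixed shape, because the rescaled kernel increases pointwise.

The middle expression in (16) is the mean-exchange rule. It is exact only if $K1$ is constant on the support of $P$. Since $K1$ is strictly convex in $\epsilon$, *the rule strictly underestimates $T_N$ whenever the support has more than two points*.

Second-order perturbation theory about the constant kernel gives

$$\frac U2\|K\|=1+\frac{2p_2}{U^2}+\frac{3p_4+5p_2^2}{U^4}+O(\Delta^6/U^6).$$

The $p_2/U^2$ term is the result of [4]. The rule misses a contribution $(p_4-p_2^2)/U^4$ at the next order.

For the binary alloy the factor is exactly $1+\Delta^2/[2(U^2-\Delta^2)]$, which is unbounded as $\Delta\uparrow U$. For $\Delta>U$ this alloy has $\theta_N=0$.

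**Strong continuous disorder.** When $\Pi$ is Lebesgue measure, rescaling $\epsilon$ shows that $\|K\|$ is independent of $U$. Call it $\lambda_*$. We claim that

$$\pi\le\lambda_*\le2\pi/\sqrt3.\tag{17}$$

The lower bound holds because $K$ dominates Hilbert's kernel, up to a reflection. For the upper bound put $u=2\epsilon/U$ and $F=(1-u^2)^{-1/2}$. From $\int_{-1}^1F(u')\,du'/(z-u')=\pi/\sqrt{z^2-1}$ we find

$$\frac{KF}{F}=\pi\left[\sqrt{\frac{1+u}{3-u}}+\sqrt{\frac{1-u}{3+u}}\right]=\pi\sqrt{1+2b-3b^2},\qquad b=\sqrt{\frac{1-u^2}{9-u^2}}.$$

This is at most $2\pi/\sqrt3$, and Schur's test gives (17).

By Theorem 1, for **every** $U>0$, order of macroscopic size $M\sim1/\Delta$ sets in as $\Delta\to\infty$ at

$$T_*\simeq\frac{\lambda_*}2\,\frac{p(0)\,t^2}\Delta.\tag{18}$$

In particular $T_N\ge T_*(1-o(1))$. For $T\ll T_*$ the magnetization is $M\simeq p(0)U/\Delta$. The interaction drops out of (18) because a fraction $\propto U/\Delta$ of the sites carries a moment, while their exchange is $\propto1/U$.

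So there is no critical disorder. At fixed $U$, the widths $\Delta$ for which no antiferromagnetic solution exists at any temperature form a bounded set, however small $U$ is. For the semi-elliptic distribution of [4], $p(0)=4/\pi$, and the right side of (18) lies between $w^2/(2\Delta)$ and $w^2/(\sqrt3\,\Delta)$.

**Box disorder at strong coupling.** For $\Delta\ge U$ we have $\|K\|=\lambda_*/\Delta$. The ordering temperature $\theta_Nt^2$ therefore increases up to $\Delta=U$ and then decreases as $1/\Delta$.

The maximal enhancement factor is $\lambda_*/2$, between $1.57$ and $1.82$. The mean-exchange rule would give $2\ln2\approx1.39$. Theorems 1 and 2 together show that $T_N>T_N^0$ for every $0<\Delta<\pi U/2$, once $t$ is small enough.

## VI. Metallic and Insulating Ordered States

Lemma 4 also determines the limiting spectrum of the ordered solutions, at arbitrarily low temperatures. The spin sum of (9) does not depend on $m$. For ${\rm supp}\,P\subset[-\Delta/2,\Delta/2]$ with $\Delta<U$, it has a gap of at least $U-\Delta$.

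If instead $\Pi$ has a continuous density $\varrho_0>0$ at $\pm U/2$, the spin sum has density $3\varrho_0$ at the Fermi energy. Just above the Fermi energy, empty sites contribute $2\varrho_0$ and singly occupied sites contribute $\varrho_0$. In the limit (D), for every fixed $0<\eta<U$,

$$\sum_\sigma\bar\rho_\sigma([-\eta,\eta])=6\eta\,\frac{p(0)}\Delta\,(1+o(1)).$$

Antiferromagnetism thus coexists with a limiting density of states that has no gap, in agreement with the numerical findings of [7]. This statement does not exclude a gap at finite parameters that closes in the limit.

## VII. Conclusions

We derived the Weiss equation (2) from the dynamical mean-field equations, with no assumption about an effective spin model. For $\Delta<U$ it gives the exact strong-coupling Néel temperature (13). This proves the enhancement discovered in [4] and replaces the mean of the exchange kernel by its norm. For continuous disorder the same kernel gives the $U$-independent law (18) and shows that there is no critical disorder.

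The scope of these results is limited in three ways.

- They concern solutions of (3), that is, $d=\infty$ with arithmetic averaging. Anderson localization and percolation are absent.
- We have not compared the free energies of different solutions.
- Outside the range of Theorem 2, we have shown that $M=o(\gamma)$ above $\theta_N\Gamma$. We have not excluded weaker order there, which could be carried by the mixed-valent sites near $\epsilon=\pm U/2$.
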